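\documentclass[11pt,a4paper]{article}

\usepackage{xcolor}
\usepackage{framed}
\definecolor{shadecolor}{RGB}{240,240,240}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\setlist{itemsep=0.25em,topsep=0.45em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\graybox}[2]{\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{#1} \textit{#2}\end{shaded}\end{minipage}\end{center}}

\title{Almost Envy-Freeness for Goods, Chores, and Cake\\ with Entitlements}
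\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide indivisible goods, indivisible chores, and a divisible cake among additive agents with arbitrary entitlements.
We prove that there is always an allocation in which nobody has weighted envy towards a recipient of cake, and all remaining weighted envy vanishes after the transfer of one item.
This extends envy-freeness for mixed resources (EFM) to unequal entitlements.
The guarantee is tight: every stronger notion in the family $\mathrm{WEF}(x,y)$ fails for two agents and two goods, even when the entitlements are arbitrarily close.
As a consequence, any subsidy budget can be spent in full without making a recipient envied, while all other envy stays within one transfer.
For this monetary version, we compute an outcome within $1+\eta$ transfers using a number of arithmetic operations polynomial in the input size and $1/\eta$.
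The known proof for equal entitlements starts from an almost envy-free allocation that is envy-freeable.
We show that with entitlements no such allocation need exist, for any fixed number of transfers.
Our proof uses an auction with discounted bids and a picking sequence with a designated unenvied agent instead.
\end{abstract}

\section{Introduction}\label{sec:intro}

An estate or a dissolved partnership usually contains assets that cannot be split, obligations that someone must take over, and something divisible, such as cash or land.
The claimants often hold unequal shares.
Fair division has a model for each of these features.
A set of indivisible goods and chores is a \emph{mixed manna}~\cite{ACIW22}, a divisible resource is a \emph{cake}, and unequal shares are described by \emph{entitlements} $w_i>0$.
This paper treats all three together, for additive valuations.

When divisible and indivisible resources are both present, the standard fairness notion is \emph{envy-freeness for mixed resources} (EFM), due to Bei et al.~\cite{BLLLL21}.
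It tolerates envy up to one item (EF1), but only towards agents who receive no cake.
Indivisibility may excuse some envy, but it is no reason to hand a divisible resource to someone who is envied.
For equal entitlements, EFM allocations exist for goods and cake~\cite{BLLLL21}.
After partial results of Bhaskar et al.~\cite{BSV21}, Aziz et al.~\cite{ALMS25} proved that they exist for goods, chores, and cake.

With entitlements, agent $i$ compares bundles after dividing each value by the owner's entitlement.
Weighted envy-freeness up to one item (WEF1) can be achieved for goods~\cite{CISZ21} and for chores~\cite{SHY24,WZZ25}.
Lin et al.~\cite{LLTZ26} recently achieved it for mixed manna.
They also showed that weighted envy-freeness up to one transfer (WEF1T) is the exact relaxation compatible with fractional Pareto optimality, and the exact relaxation compatible with ex-ante weighted envy-freeness.
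These results concern indivisible items only.
To our knowledge, no weighted counterpart of the EFM theorem was known, even without chores.

\graybox{Question 1.}{With arbitrary entitlements, can goods, chores, and cake always be divided so that no recipient of cake is envied and all other envy is due to a single item? If so, in what sense of ``a single item''?}

An important special case is a cake that consists of money.
Most work on subsidies asks how much money is needed to remove all envy~\cite{HS19,BDNSV20,LMS26}.
With entitlements this amount grows with the ratio of the entitlements~\cite{AHK25,KGS25}, and the available budget may be smaller.

\graybox{Question 2.}{Given an arbitrary budget, can we efficiently allocate the items and spend the budget so that no subsidized agent is envied and the remaining envy is small?}

\subsection{Our Contributions}

Call an allocation \emph{WEFMT} if it is WEF1T and nobody has weighted envy towards an agent who receives cake.
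Our main result answers the first part of Question~1.

\graybox{Result 1. (Theorem~\ref{thm:main})}{Every additive instance with goods, chores, cake, and arbitrary entitlements has a WEFMT allocation.}

The relaxations $\mathrm{WEF}(x,y)$ of~\cite{CSS24}, with $x,y\in[0,1]$, contain WEF1 as $\mathrm{WEF}(1,0)$ and WEF1T as $\mathrm{WEF}(1,1)$.
Within this family, Result~1 cannot be improved.

\graybox{Result 2. (Lemmas~\ref{lem:tight} and~\ref{lem:barrier})}{Result~1 fails if WEF1T is replaced by $\mathrm{WEF}(x,y)$ with $x+y<2$. Moreover, for every $k$, weighted envy-freeability is incompatible with weighted envy-freeness up to $k$ transfers.}

Both statements hold for entitlements arbitrarily close to equal.
The EF1 guarantee in the unweighted EFM theorem therefore depends on the entitlements being exactly equal.

The two known methods also depend on equality.
Bei et al.~\cite{BLLLL21} rotate bundles along envy cycles, which does not preserve weighted comparisons.
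Aziz et al.~\cite{ALMS25} find one EF1 allocation that is \emph{envy-freeable}, meaning that suitable payments remove all envy, and then add the cake to it.
The second statement of Result~2 rules out this approach.
Accordingly, our allocation of the indivisible items depends on the amount of cake.

We derive Result~1 from the following answer to Question~2.

\graybox{Result 3. (Theorem~\ref{thm:money})}{For every mixed manna, every positive budget, and every $\eta\in(0,1]$, we can allocate all items and spend the whole budget so that no subsidized agent is envied and all envy is at most $1+\eta$ times the WEF1T allowance. The number of arithmetic operations is polynomial in the input size and $1/\eta$.}

The proof has two components.
For goods, we run an ascending auction in which the agents who are to be paid share a common utility level.
The level falls until the payments equal the budget.
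The difficulty is that passing a good to one of these agents makes the required payments jump, possibly past the budget.
When this is about to happen, we leave the good where it is and permanently discount their bids for it.
The discount is large enough that they never claim the good again while they are to be paid.
It is also small enough that the resulting envy, over all discounted goods together, is covered by one transfer.

For chores, we give all the money to one agent, together with a maximal set of chores that it offsets.
The other chores are allocated by a picking sequence in which this agent is not envied.
The money usually leaves a surplus, which could attract envy, and one more chore would turn it into a deficit, which could violate WEF1T.
We show that for a suitable agent one of these two options is safe.
The choice is governed by the fractional parts of the agents' quotas.

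\subsection{Related Work}

See~\cite{Suk25} for a survey of entitlements and~\cite{LLSW24} for a survey of mixed resources.

\paragraph{Weighted Settings.}
WEF1T is the ex-post guarantee of the best-of-both-worlds lotteries in~\cite{AGM23,HSV24,WZZ25,LLTZ26}.
Weighted mixed manna is also studied by Teh~\cite{Teh26}.
Weighted subsidies were introduced by Aziz et al.~\cite{AHK25} and Klein Elmalem et al.~\cite{KGS25}.
The former also consider limited budgets and the requirement that paid agents are not envied.
Weighted envy-freeability was known to be incompatible with WEF1 and with some of its weakenings~\cite{AHK25,PV26}.
Lemma~\ref{lem:barrier} extends this to any fixed number of transfers.

\paragraph{Techniques.}
Our auction builds on the price certificates and alternating paths of Barman et al.~\cite{BKV18}, which were adapted to entitlements in~\cite{CISZ21}.
The minimum bid increment is a standard device of auction algorithms~\cite{Ber88,GK06}.
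The new ingredients are the treatment of the budget and the discounting rule.
Bundling items into meta-goods goes back to~\cite{ALMS25,LMS26}, and we use the construction of Lin et al.~\cite{LLTZ26}.
Our picking sequence is a variant of the reversed sequence of Wu et al.~\cite{WZZ25}.
Our rule for placing leftover meta-goods is related to the safe recipients of~\cite{LLTZ26}.

\subsection{Organization}
Section~\ref{sec:model} gives the definitions.
Section~\ref{sec:goods} develops the auction for goods and money, and Section~\ref{sec:mixed} adds chores.
Section~\ref{sec:cake} states the impossibility results and passes from money to cake.
Section~\ref{sec:conclusion} lists what remains open.
The impossibility results are proved in the appendix.

\section{Preliminary}\label{sec:model}

There is a set $N$ of $n$ agents with entitlements $w_i>0$ that sum to one, and $w_{\min}$ is the smallest entitlement.
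There is a set $M$ of $m\ge1$ indivisible items, on which agent $i$ has an additive valuation $v_i$ with values of either sign.
An item is an \emph{objective chore} if every agent values it negatively.
Finally, there is a cake $C=[0,1]$, on which agent $i$ has a finite, nonnegative, nonatomic Borel measure $\mu_i$.

An allocation gives agent $i$ a share $A_i=(X_i,C_i)$, where $\bX=(X_1,\dots,X_n)$ partitions $M$ and $(C_1,\dots,C_n)$ is a measurable partition of $C$.
Agent $i$ values the share of $j$ at $u_i(A_j)=v_i(X_j)+\mu_i(C_j)$.
Her \emph{weighted envy} towards $j$ is
\[
E_{ij}=\frac{u_i(A_j)}{w_j}-\frac{u_i(A_i)}{w_i}.
\]
Agent $j$ is \emph{unenvied} if $E_{ij}\le0$ for all $i\in N$.

\begin{definition}[WEF$(x,y)$~\cite{CSS24,LLTZ26}]
Let $x,y\in[0,1]$.
An allocation is $\mathrm{WEF}(x,y)$ if every pair $i,j$ with $E_{ij}>0$ has
\begin{enumerate}[label=(\roman*)]
\item an item $e\in X_j$ with $E_{ij}\le v_i(e)\,(y/w_i+x/w_j)$, or
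\item an item $e\in X_i$ with $E_{ij}\le -v_i(e)\,(x/w_i+y/w_j)$.
\end{enumerate}
WEF1 is $\mathrm{WEF}(1,0)$, and WEF1T is $\mathrm{WEF}(1,1)$.
\end{definition}

\begin{definition}[WEFM$(x,y)$ and WEFMT]
An allocation is $\mathrm{WEFM}(x,y)$ if it is $\mathrm{WEF}(x,y)$ and every agent $j$ with $C_j\ne\varnothing$ is unenvied.
We write WEFMT for $\mathrm{WEFM}(1,1)$.
\end{definition}

For equal entitlements, $\mathrm{WEFM}(1,0)$ is EFM.
It is convenient to put
\[
K_{ij}=\max\bigl(\{0\}\cup\{v_i(e):e\in X_j\}\cup\{-v_i(e):e\in X_i\}\bigr),
\qquad
\Delta_{ij}=\frac1{w_i}+\frac1{w_j}.
\]
Then WEF1T says that $E_{ij}\le K_{ij}\Delta_{ij}$ for all $i,j$.

In Sections~\ref{sec:goods} and~\ref{sec:mixed}, the cake is replaced by a budget $P>0$.
An \emph{outcome} $(\bX,\bs)$ consists of a partition $\bX$ and payments $s_i\ge0$ with $\sum_i s_i=P$.
Here $u_i(A_j)=v_i(X_j)+s_j$, and $E_{ij}$ and $K_{ij}$ are defined as above.

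\begin{definition}[$\eta$-fair outcome]
For $\eta\ge0$, an outcome is \emph{$\eta$-fair} if every agent $j$ with $s_j>0$ is unenvied, and $E_{ij}\le(1+\eta)K_{ij}\Delta_{ij}$ for all $i,j\in N$.
\end{definition}

We write $a^+=\max\{a,0\}$.

\section{The Allocation of Goods and Money}\label{sec:goods}

Throughout this section, all values are nonnegative and every good has positive value to some agent.
We prove the following theorem.

\begin{theorem}\label{thm:goods}
Let $P>0$, $\eps\in(0,1]$, and $V=\sum_{g\in M}\max_i v_i(g)$.
There is an $\eps m$-fair outcome in which every good has positive value to its owner, and every agent who values all goods at zero is unenvied.
It can be computed with a number of arithmetic operations polynomial in $n$, $m$, $1/\eps$, and $\log\bigl((P+V)/(Pw_{\min})\bigr)$.
\end{theorem}

\paragraph{Algorithm Overview.}
Each agent $i$ has a target $t_i$ for her utility per unit of entitlement.
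Her bids are inversely proportional to $t_i$.
The \emph{open} agents will be paid up to a common target $\lambda$, and the \emph{closed} agents meet their targets with goods alone.
Initially everyone is open and $\lambda$ is too high for the budget.
As $\lambda$ falls, open agents outbid closed agents.
A closed agent gives up a good if she can meet her target without it, and otherwise lowers her target along with $\lambda$.
The auction ends when the budget suffices.

\subsection{The Auction with Discounted Bids}

The state consists of a partition $\bX$, the set $H$ of open agents, the level $\lambda$, the targets $t_i$, a set of \emph{marked} goods, and \emph{working values} $z_i(g)$.
The working values of an unmarked good are its true values.
The \emph{bid} of $i$ for $g$ is $b_i(g)=z_i(g)/t_i$.
The \emph{price} $p(g)$ is the bid of the owner of $g$, and prices extend additively to bundles.
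The \emph{shortfall} is
\[
\Gamma=\sum_{i\in H}\bigl(w_i\lambda-v_i(X_i)\bigr)^+-P .
\]
Agent $i$ \emph{claims} $g$ if $b_i(g)=(1+\eps)p(g)$.
A good $g\in X_j$ is \emph{spare} if $p(X_j\setminus\{g\})\ge w_j$.

The auction also keeps a forest on a set $S\supseteq H$ of agents, whose roots are the open agents.
Each non-root agent has a \emph{link}, which is a good in her bundle that her parent claims.
To \emph{reset} the forest means to set $S=H$ and delete all links.
Algorithm~\ref{alg:auction} gives the details.

\begin{algorithm}[htbp]
\caption{Auction with Discounted Bids}\label{alg:auction}
\KwIn{Goods $M$, valuations $(v_i)$, entitlements $(w_i)$, budget $P>0$, and $\eps>0$.}
Give each good to an agent who values it most, and set $z\gets v$ and $H\gets N$\;
Set $\lambda$ and every $t_i$ to $\lambda_0=2(P+V)/w_{\min}$, and reset the forest\;
\While{$\Gamma>0$}{
  \uIf{some $i\in H$ has $v_i(X_i)\ge w_i\lambda$}{
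    \textsc{Close}: remove $i$ from $H$ and reset the forest\;
  }
  \uElseIf{some link is spare}{
    Take a forest path $j_0,\dots,j_r$ from a root $j_0$, with links $g_k\in X_{j_k}$ for $1\le k\le r$, on which $g_r$ is the only spare link\;
    \eIf{$v_{j_0}(g_1)\ge\Gamma$}{
      \textsc{Mark}: mark $g_1$, and set $z_i(g_1)\gets\bigl(1-\frac{\Gamma}{w_i\lambda}\bigr)^+v_i(g_1)$ for all $i\in H$\;
    }{
      \textsc{Push}: for $k=r,r-1,\dots,1$, move $g_k$ to $j_{k-1}$, stopping as soon as the next good to be moved is not spare in the current partition\;
    }
    Reset the forest\;
  }
  \uElseIf{some $i\in S$ claims a good $g$ of an agent $j\notin S$}{
    \textsc{Grow}: add $j$ to the forest with parent $i$ and link $g$\;
  }
  \Else{
    \textsc{Raise}: continuously scale down $\lambda$ and all $t_i$ with $i\in S$ by a common factor, until $\Gamma=0$ or one of the three cases above applies\;
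  }
}
\KwOut{$\bX$, with $s_i=w_i\lambda-v_i(X_i)$ for $i\in H$ and $s_i=0$ for $i\notin H$.}
\end{algorithm}

Several facts are immediate.
Closed agents never reopen, and open agents never lose goods.
We have $t_i=\lambda$ for open agents and $t_i\ge\lambda$ for closed agents.
Prices are positive and never decrease, because \textsc{Mark} does not change the bid of the owner $j_1$, who is closed.

The shortfall starts at $\lambda_0-V-P>0$ and never increases.
A \textsc{Push} lowers it by at most $v_{j_0}(g_1)<\Gamma$, while \textsc{Close}, \textsc{Mark}, and \textsc{Grow} leave it unchanged.
So $\Gamma$ stays nonnegative and can reach zero only in a \textsc{Raise}.
Since $\Gamma\le\lambda-P$, every \textsc{Raise} ends, and $\lambda\ge P$ throughout.

\subsection{The Invariants}

\begin{lemma}\label{lem:invariants}
The following statements hold throughout Algorithm~\ref{alg:auction}.
\begin{enumerate}[label=(\roman*)]
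\item Every closed agent $j$ has $p(X_j)\ge w_j$.
\item Every nonempty bundle $X_j$ contains a good $g$ with $p(X_j\setminus\{g\})\le w_j$.
\item For all $i$ and $g$, we have $b_i(g)\le(1+\eps)p(g)$. If the owner of $g$ is open, then $g$ is unmarked and $b_i(g)\le p(g)$.
\item For all $i$ and $g$, we have $\bigl(1-(1+\eps)p(g)/w_i\bigr)v_i(g)\le z_i(g)\le v_i(g)$.
\item While $\Gamma>0$, no open agent claims a marked good.
\end{enumerate}
\end{lemma}

\begin{proof}
All five statements hold initially.
We proceed by induction on the operations, and treat (i)--(iv) first.
A \textsc{Grow} changes none of the quantities involved.
A \textsc{Close} preserves (i), since the goods of an open agent $i$ are unmarked and hence $p(X_i)=v_i(X_i)/\lambda$.

\emph{Raise.}
Prices do not decrease, so (i) and (iv) persist.
An open agent $j$ has $p(X_j)\le w_j$ during the operation, as it stops when equality is reached.
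Likewise, a closed agent $j\in S$ with link $g$ has $p(X_j\setminus\{g\})\le w_j$.
Prices of goods held outside $S$ do not change.
This gives (ii).
The ratio $b_i(g)/p(g)$ increases only if $i\in S$ and the owner of $g$ is outside $S$.
In that case the owner is closed, and the operation stops when the ratio reaches $1+\eps$.
This gives (iii).
Ratios within $S$ do not change, so each link is still claimed by the parent.

\emph{Mark.}
By (v), the good $g_1$ is unmarked before the operation.
Since $j_0$ claims it,
\[
\Gamma/\lambda\le v_{j_0}(g_1)/\lambda=(1+\eps)p(g_1).
\]
So the new working values satisfy (iv).
No price changes, no bid increases, and the owner of $g_1$ is closed.
Hence (i)--(iii) persist.

\emph{Push.}
The price of each moved good is multiplied by $1+\eps$, and becomes the highest bid for that good.
The only good that can reach an open agent is $g_1$, which is unmarked by (v).
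This gives (iii) and (iv).
Only spare goods are moved, which gives (i).

For (ii), note that $j_r$ only loses a good, and the property in (ii) passes to nonempty subsets.
Suppose that $j_k$, with $1\le k<r$, receives $g_{k+1}$.
If she keeps $g_k$, then $g_k$ is not spare in her new bundle, so it witnesses (ii).
If she passes $g_k$ on, then $g_{k+1}$ witnesses (ii), because $g_k$ was not spare in her old bundle.
If $j_0$ receives $g_1$, then $g_1$ witnesses (ii), because \textsc{Close} did not apply to $j_0$.

It remains to prove (v).
Let $g$ be a marked good, and let $\lambda^*$, $\Gamma^*$, and $p^*$ be the level, the shortfall, and the price of $g$ just before it was marked.
Suppose that $i$ is now open and $\Gamma>0$.
Then $i$ has been open ever since the marking.
The level changes only in a \textsc{Raise}, where $\Gamma$ falls by $\sum_{j\in H}w_j\ge w_i$ per unit decrease of $\lambda$.
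Therefore $0<\Gamma\le\Gamma^*-w_i(\lambda^*-\lambda)$, which implies
\[
\Bigl(1-\frac{\Gamma^*}{w_i\lambda^*}\Bigr)^+<\frac{\lambda}{\lambda^*}.
\]
If $v_i(g)=0$, then $i$ bids zero.
Otherwise, by (iii) just before the marking,
\[
b_i(g)<v_i(g)/\lambda^*\le(1+\eps)p^*\le(1+\eps)p(g).
\]
In neither case does $i$ claim $g$.
\end{proof}

\begin{lemma}\label{lem:runtime}
Algorithm~\ref{alg:auction} stops after $O\bigl(n^2+nm\,\eps^{-1}\log(\lambda_0/P)\bigr)$ iterations, each of which takes $O(nm)$ arithmetic operations.
\end{lemma}

\begin{proof}
The price of $g$ starts at $\max_i v_i(g)/\lambda_0$.
It never exceeds $\max_i v_i(g)/P$, because all targets are at least $P$.
Each \textsc{Push} multiplies some price by $1+\eps$, so there are at most $m\log_{1+\eps}(\lambda_0/P)$ of them.
There are at most $n$ \textsc{Close} operations, and at most $m$ \textsc{Mark} operations by Lemma~\ref{lem:invariants}(v).
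After each reset, at most $n$ \textsc{Grow} operations occur before the next reset or the end.
No two \textsc{Raise} operations are consecutive.
The stopping point of a \textsc{Raise} is the first of $O(nm)$ events, each given by a linear equation in the scaling factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
The last operation is a \textsc{Raise}, so $v_i(X_i)\le w_i\lambda$ for all $i\in H$.
The payments are therefore nonnegative, and they sum to $P$ because $\Gamma=0$.
Every agent $i$ satisfies
\begin{equation}\label{eq:target}
u_i(A_i)\ge w_it_i .
\end{equation}
For an open agent this is an equality.
For a closed agent it follows from $v_i(X_i)\ge t_i\,p(X_i)$ and Lemma~\ref{lem:invariants}(i).

Suppose that $j$ is open.
By Lemma~\ref{lem:invariants}(iii), $v_i(g)/t_i\le v_j(g)/\lambda$ for all $g\in X_j$.
As $t_i\ge\lambda$,
\[
u_i(A_j)\le\frac{t_i}{\lambda}\bigl(v_j(X_j)+s_j\bigr)=w_jt_i .
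\]
By \eqref{eq:target}, agent $j$ is unenvied.

Suppose that $j$ is closed, and write $K=K_{ij}=\max_{g\in X_j}v_i(g)$.
Parts (iii) and (iv) of Lemma~\ref{lem:invariants} give, for every $g\in X_j$,
\[
v_i(g)\le z_i(g)+(1+\eps)p(g)\frac{v_i(g)}{w_i}\le(1+\eps)p(g)\Bigl(t_i+\frac K{w_i}\Bigr).
\]
Let $g^*\in X_j$ be the good from part (ii), and put $W=v_i(X_j\setminus\{g^*\})$.
Summing over $X_j\setminus\{g^*\}$ and using $W\le mK$, we get
\[
w_j\Bigl(t_i+\frac K{w_i}\Bigr)\ge\frac W{1+\eps}\ge W-\eps mK\ge v_i(X_j)-(1+\eps m)K .
\]
Since $s_j=0$, this and \eqref{eq:target} yield $E_{ij}\le K/w_i+(1+\eps m)K/w_j\le(1+\eps m)K\Delta_{ij}$.

Finally, prices are positive, so every good has positive value to its owner.
An agent who values all goods at zero is never closed, and so she is unenvied.
The running time follows from Lemma~\ref{lem:runtime}.
\end{proof}

\section{The Allocation of Mixed Manna and Money}\label{sec:mixed}

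We now allow values of either sign.

\begin{theorem}\label{thm:money}
For every mixed manna instance, every budget $P>0$, and every $\eta\in(0,1]$, there is an $\eta$-fair outcome.
For rational data, it can be computed with a number of arithmetic operations polynomial in the input size and $1/\eta$.
If all items are objective chores, the computed outcome is $0$-fair.
\end{theorem}

\subsection{Meta-Goods}

The next lemma is due to Lin et al.~\cite[Section 3.1]{LLTZ26}.
We include the short proof.

\begin{lemma}[\cite{LLTZ26}]\label{lem:meta}
In polynomial time, $M$ can be partitioned into a set $D$ of objective chores and a family $\cG$ of bundles, called \emph{meta-goods}, such that:
\begin{enumerate}[label=(\roman*)]
\item every $G\in\cG$ has $v_i(G)\ge0$ for some agent $i$;
\item whenever $G\in\cG$ and $v_i(G)>0$, some item $e\in G$ has $v_i(e)\ge v_i(G)$;
\item $-v_i(e)>\sigma_i$ for all $i\in N$ and $e\in D$, where $\sigma_i=\sum_{G\in\cG}v_i(G)^+$.
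\end{enumerate}
\end{lemma}

\begin{proof}
Start with the objective chores in $D$ and all other items as singletons in $\cG$.
Then (i) and (ii) hold.
While (iii) fails, choose an agent $i$, a chore $e\in D$, and a subfamily $\cS\subseteq\cG$ with $v_i(e)+\sum_{G\in\cS}v_i(G)\ge0$, such that $|\cS|$ is smallest over all such triples.
This can be done by sorting $\cG$ for each agent, and $\cS$ is nonempty.
Merge $e$ and the members of $\cS$ into one meta-good $G'$, which satisfies (i).

Suppose that $v_j(G')>0$, and take any $G\in\cS$.
Minimality gives $v_j(G'\setminus G)<0$, so $v_j(G)>v_j(G')>0$.
The item that witnesses (ii) for $G$ therefore witnesses it for $G'$.
Each merge shrinks $D$, so there are at most $m$ merges.
\end{proof}

Fix such a partition, and write $c_i=-v_i$ for costs on $D$.
For $Z\subseteq D$, define
\[
\gamma_i(Z)=P+\sigma_i-c_i(Z).
\]
This is an upper bound on $i$'s value for a package consisting of $Z$, all the money, and some meta-goods.
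It is attained when the meta-goods are those that $i$ values nonnegatively.
We first handle the case in which the chores can be offset completely.

\begin{lemma}\label{lem:rich}
If $D=\varnothing$ or $\max_i\gamma_i(D)>0$, then an $\eta$-fair outcome can be computed with at most one run of Algorithm~\ref{alg:auction}, with $\eps=\eta/m$.
\end{lemma}

\begin{proof}
We first allocate an arbitrary subfamily $\cG'\subseteq\cG$ with an arbitrary budget $P'>0$.
Apply Theorem~\ref{thm:goods} to the members of $\cG'$ that someone values positively, treating each as one good with values $v_i(G)^+$.
If there are none, pay each agent $w_iP'$, which leaves everyone unenvied.
Give each other member of $\cG'$ to an agent who values it at zero.

Now return to the true values.
Each agent's value for her own share is unchanged, and her values for the other shares do not increase.
By Lemma~\ref{lem:meta}(ii), $K_{ij}\ge v_i(G)^+$ for every meta-good $G$ held by $j$.
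So the outcome is $\eta$-fair, and every agent who values no member of $\cG'$ positively is unenvied.
If $D=\varnothing$, we take $\cG'=\cG$ and $P'=P$ and are done.

Otherwise, let $h$ maximize $\gamma_i(D)$, and put $P'=\gamma_h(D)$.
Then $0<P'<P$, by Lemma~\ref{lem:meta}(iii).
Allocate $\cG'=\{G\in\cG:v_h(G)<0\}$ with budget $P'$ as above, so that $h$ is unenvied.
Then give $h$ the package consisting of $D$, the members of $\cG\setminus\cG'$, and the money $P-P'$.
Agent $i$ values this package at no more than $\gamma_i(D)-P'\le0$, and $h$ values it at exactly zero.
Hence no $E_{ij}$ increases and no $K_{ij}$ decreases.
The only new payment goes to the unenvied agent $h$, so the outcome is still $\eta$-fair.
\end{proof}

\subsection{A Picking Sequence with an Unenvied Agent}

The remaining case needs an allocation of chores in which a given agent is unenvied, together with a bound on the slack in each comparison.

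\begin{lemma}\label{lem:picking}
Let $R\subseteq D$, $h\in N$, and $\tau\ge0$.
Let $q_1,\dots,q_n$ be nonnegative integers with sum $|R|$ such that
\[
w_h\tau\le q_h\le w_h\tau+1,
\qquad
q_i\le w_i\tau\le q_i+1\quad\text{for all } i\ne h .
\]
In polynomial time we can find a partition $\bY$ of $R$ with $|Y_i|=q_i$ and the following property.
Let $i\ne j$, and let $0\le a\le K$ satisfy $a\le c_i(e)$ for all $e\in R$ and $c_i(e)\le K$ for all $e\in Y_i$.
Then
\begin{align}
\frac{c_i(Y_i)}{w_i}-\frac{c_i(Y_j)}{w_j}&\le-a\Bigl(\frac{q_h}{w_h}-\frac{q_i}{w_i}\Bigr)&&\text{if } j=h,\label{eq:pick-h}\\
\frac{c_i(Y_i)}{w_i}-\frac{c_i(Y_j)}{w_j}&\le K\Delta_{ij}-a\Bigl(\frac{q_j+1}{w_j}-\frac{q_i-1}{w_i}\Bigr)&&\text{if } j\ne h.\label{eq:pick-j}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities hold if $R=\varnothing$, so let $L=|R|\ge1$.
Each agent $i\ne h$ gets $q_i$ turns, with labels $1/w_i,\dots,q_i/w_i$.
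Agent $h$ gets $q_h$ turns, with labels $0,1/w_h,\dots,(q_h-1)/w_h$.
All labels are at most $\tau$.
Number the turns $1,\dots,L$ in nondecreasing order of label, and execute them in the order $L,\dots,1$.
At each turn, its agent takes her cheapest remaining chore.

Let $n_i(k)$ count the turns of $i$ among turns $1,\dots,k$, and let $t$ be the label of turn $k$.
Then
\begin{equation}\label{eq:prefix}
n_h(k)-1\le w_ht\le n_h(k),
\qquad
n_i(k)\le w_it\le n_i(k)+1\quad\text{for } i\ne h .
\end{equation}
The left inequalities hold because the counted turns have labels at most $t$.
The right inequalities hold because the agent's next turn has label at least $t$, or, if she has no further turn, because $t\le\tau$.

Fix $i\ne j$ and put $d_k=n_i(k)/w_i-n_j(k)/w_j$, with $d_0=0$.
Let $\Delta=0$ if $j=h$, and $\Delta=\Delta_{ij}$ otherwise.
By \eqref{eq:prefix}, $d_k\le\Delta$ for all $k$.

Let $\beta_k$ be the minimum of $K$ and $i$'s cost for her cheapest chore among those available at turn $k$.
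The available chores are those taken at turns $1,\dots,k$, so $K\ge\beta_1\ge\dots\ge\beta_L\ge a$.
The chore taken at turn $k$ costs $i$ at least $\beta_k$, with equality if the turn is hers.
Summation by parts gives
\begin{align*}
\frac{c_i(Y_i)}{w_i}-\frac{c_i(Y_j)}{w_j}
&\le\sum_{k=1}^L\beta_k(d_k-d_{k-1})
=\sum_{k=1}^{L-1}(\beta_k-\beta_{k+1})d_k+\beta_Ld_L\\
&\le\beta_1\Delta-\beta_L(\Delta-d_L)
\le K\Delta-a(\Delta-d_L).
\end{align*}
Substituting $d_L=q_i/w_i-q_j/w_j$ gives \eqref{eq:pick-h} and \eqref{eq:pick-j}.
\end{proof}

\subsection{Choosing the Recipient of the Money}

Assume from now on that $\gamma_i(D)\le0$ for all $i$.
Let $Z_0\subseteq D$ be inclusion-maximal subject to $\max_i\gamma_i(Z_0)>0$.
The empty set satisfies this condition, and each $\gamma_i$ is decreasing, so $Z_0$ exists and can be found greedily.
By assumption $Z_0\ne D$.
Define
\[
a_i=\min_{e\in D\setminus Z_0}c_i(e).
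\]
The maximality of $Z_0$ and Lemma~\ref{lem:meta}(iii) give
\begin{equation}\label{eq:a}
\gamma_i(Z_0)\le a_i\quad\text{and}\quad\sigma_i<a_i\qquad\text{for all } i\in N .
\end{equation}

The next lemma chooses the recipient $h$ and the chores $Z$ that come with the money.
Agent $h$ will take $1-f$ chores more than her quota $w_h\tau$.
This covers a surplus of $1-f$ chores in the eyes of the others, and leaves room for a deficit of $f$ chores in her own eyes.

\begin{lemma}\label{lem:choice}
In polynomial time we can find an agent $h$, a set $Z$ with $Z_0\subseteq Z\subseteq D$, a number $\tau\ge0$, and integers $q_i$ that satisfy the hypotheses of Lemma~\ref{lem:picking} for $R=D\setminus Z$, such that $q_h\ge1$ and, with $f=w_h\tau+1-q_h$,
\begin{equation}\label{eq:choice}
\gamma_h(Z)\ge-f\,a_h,
\qquad
\gamma_i(Z)\le(1-f)\,a_i\quad\text{for all } i\ne h .
\end{equation}
\end{lemma}

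\begin{proof}
Let $k=|D\setminus Z_0|-1\ge0$.
List the pairs $(i,r)$, for $i\in N$ and integers $r\ge1$, in nondecreasing order of $r/w_i$.
Let $x_i$ count the pairs of agent $i$ among the first $k$.
If $k\ge1$, let $(\ell,x_\ell)$ be the $k$-th pair and put $\tau=x_\ell/w_\ell$.
If $k=0$, put $\tau=0$.
The numbers $f_i=w_i\tau-x_i$ lie in $[0,1]$.
We have $f_\ell=0$ if $k\ge1$, and all $f_i$ vanish if $k=0$.
In both cases below we set $q_h=x_h+1$, so that $f=f_h$.

\begin{itemize}
\item \textbf{Case 1: $\gamma_i(Z_0)\le(1-f_i)a_i$ for every agent $i$.}
Among the agents with $\gamma_i(Z_0)>0$, let $h$ have the smallest $f_i$.
Put $Z=Z_0$ and $q_i=x_i$ for $i\ne h$.
The $q_i$ sum to $k+1=|D\setminus Z|$, and $\gamma_h(Z)>0$.
Let $i\ne h$.
If $\gamma_i(Z)\le0$, the second inequality of \eqref{eq:choice} is clear.
Otherwise $f_i\ge f_h$, and so $\gamma_i(Z)\le(1-f_i)a_i\le(1-f_h)a_i$.

\item \textbf{Case 2: $\gamma_h(Z_0)>(1-f_h)a_h$ for some agent $h$.}
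By \eqref{eq:a} we have $f_h>0$.
Hence $k\ge1$ and $h\ne\ell$.
Let $e$ be $h$'s cheapest chore in $D\setminus Z_0$, and put $Z=Z_0\cup\{e\}$.
Set $q_\ell=x_\ell-1\ge0$, and $q_i=x_i$ for $i\notin\{h,\ell\}$.
The $q_i$ sum to $k=|D\setminus Z|$, and $q_\ell$ is admissible because $w_\ell\tau=q_\ell+1$.
Now $\gamma_h(Z)=\gamma_h(Z_0)-a_h>-f_ha_h$.
Moreover, $\gamma_i(Z)\le0$ for all $i$, by the maximality of $Z_0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Combining the Components}

We use one known result about the forward weighted picking sequence.

\begin{lemma}[{\cite{CISZ21} and \cite[Lemma 3.4]{LLTZ26}}]\label{lem:forward}
Let $N'\subseteq N$, and consider a set of items each of which has nonnegative value to some agent in $N'$.
In polynomial time we can find a WEF1 allocation of these items among $N'$ in which every agent values her own bundle nonnegatively.
\end{lemma}

\begin{lemma}\label{lem:poor}
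If $\gamma_i(D)\le0$ for all $i$, then a $0$-fair outcome can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take $h$, $Z$, $\tau$, $(q_i)$, and $f$ from Lemma~\ref{lem:choice}.
Allocate $R=D\setminus Z$ according to the partition $\bY$ of Lemma~\ref{lem:picking}, and distribute the rest in three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Agent $h$ receives $Z$, all the money, and every meta-good that she values nonnegatively.
\item If a remaining meta-good has nonnegative value to some agent $j$ with $q_j\ge1$, it goes to such an agent with the largest $q_j/w_j$.
\item Each meta-good still left has nonnegative value to some agent in $N'=\{i:q_i=0\}$. These meta-goods are allocated among $N'$ by Lemma~\ref{lem:forward}, each treated as one item.
\end{enumerate}
For $j\ne h$, let $F_j$ be the union of $j$'s meta-goods.
Then $v_j(F_j)\ge0$ and $v_h(F_j)\le0$, and $v_i(F_j)\le\sigma_i$ for every $i$.
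Also $u_i(A_h)\le\gamma_i(Z)-c_i(Y_h)$, with equality for $i=h$.

For an observer $i$, we apply Lemma~\ref{lem:picking} with $a=a_i$.
If $q_i\ge1$, we take $K=\max_{e\in Y_i}c_i(e)$, so that $a_i\le K\le K_{ij}$ for every $j$.
If $q_i=0$, we take $K=a_i$.
Fix $i\ne j$.

\begin{itemize}
\item \textbf{Case 1: $j=h$.}
By \eqref{eq:pick-h}, \eqref{eq:choice}, and $q_i/w_i\le\tau$,
\[
E_{ih}\le\frac{\gamma_i(Z)}{w_h}-a_i\Bigl(\frac{q_h}{w_h}-\tau\Bigr)=\frac{\gamma_i(Z)-(1-f)a_i}{w_h}\le0 .
\]
So the only paid agent is unenvied.

\item \textbf{Case 2: $i=h$.}
We have $(q_j+1)/w_j\ge\tau$ and $(q_h-1)/w_h=\tau-f/w_h$.
By \eqref{eq:pick-j} and \eqref{eq:choice},
\[
E_{hj}\le K_{hj}\Delta_{hj}-\frac{fa_h}{w_h}-\frac{\gamma_h(Z)}{w_h}\le K_{hj}\Delta_{hj}.
\]

\item \textbf{Case 3: $i,j\ne h$ and $q_i\ge1$.}
By \eqref{eq:pick-j},
\[
E_{ij}\le K_{ij}\Delta_{ij}-a_i\Bigl(\frac{q_j+1}{w_j}-\frac{q_i-1}{w_i}\Bigr)+\frac{v_i(F_j)}{w_j}.
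\]
The bracket is nonnegative, because $(q_j+1)/w_j\ge\tau\ge q_i/w_i$.
This settles the case $v_i(F_j)\le0$.
If $v_i(F_j)>0$, then $j$ holds a meta-good that $i$ values positively.
It was assigned in Step~2, so $q_j/w_j\ge q_i/w_i$ and the bracket is at least $1/w_j$.
Since $v_i(F_j)\le\sigma_i<a_i$ by \eqref{eq:a}, we again get $E_{ij}\le K_{ij}\Delta_{ij}$.

\item \textbf{Case 4: $i,j\ne h$ and $q_i=0$.}
Here $u_i(A_i)\ge0$.
If $q_j\ge1$, then $u_i(A_j)\le\sigma_i-a_i<0$, so $E_{ij}<0$.
If $q_j=0$, both agents receive items only in Step~3.
Then either $E_{ij}\le0$, or $j$ holds a meta-good $G$ with $0<E_{ij}\le v_i(G)/w_j$.
(Removing an item of $i$ cannot help, since the picking sequence gives no agent an item that she values negatively.)
By Lemma~\ref{lem:meta}(ii), $v_i(G)\le K_{ij}$, and so $E_{ij}\le K_{ij}\Delta_{ij}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:money}]
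Compute $(\cG,D)$ by Lemma~\ref{lem:meta}.
One of Lemmas~\ref{lem:rich} and~\ref{lem:poor} applies.
The budget passed to the auction is $P$ or $\gamma_h(D)$.
For rational data this is a positive rational of polynomial size, so Theorem~\ref{thm:goods} gives the stated number of operations.
If all items are objective chores, then $\cG=\varnothing$, and the outcome of Lemma~\ref{lem:rich} has no envy at all.
\end{proof}

\section{The Existence of WEFMT Allocations}\label{sec:cake}

We return to instances with a cake.
The first lemma shows that a full transfer is needed.

\begin{lemma}\label{lem:tight}
For all $x,y\in[0,1]$ with $x+y<2$, there is an instance with two agents, two goods, and an identically valued cake that has no $\mathrm{WEFM}(x,y)$ allocation.
The entitlements can be arbitrarily close to equal.
\end{lemma}

A partition $\bX$ of $M$ is \emph{weighted envy-freeable} if some nonnegative payments, of unrestricted total, make every agent unenvied.
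The second lemma shows why the proof for equal entitlements~\cite{ALMS25} does not carry over.

\begin{lemma}\label{lem:barrier}
For every integer $k\ge1$, there is a goods instance in which every weighted envy-freeable partition has, before payments, a pair $i,j$ with $E_{ij}>kK_{ij}\Delta_{ij}$.
The entitlements can be arbitrarily close to equal.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:impossibility}.
We now prove the main theorem.

\begin{theorem}\label{thm:main}
Every instance with additive mixed manna, a cake, and arbitrary positive entitlements has a WEFMT allocation.
Likewise, every mixed manna instance has a $0$-fair outcome for every budget $P>0$.
\end{theorem}

As in~\cite{BLLLL21,ALMS25}, we cut the cake into pieces whose relative sizes all agents agree on.

\begin{lemma}[Dubins and Spanier~\cite{DS61}]\label{lem:ds}
Let $\mu_1,\dots,\mu_n$ be finite nonatomic measures on $C$, and let $s_1,\dots,s_r$ be positive numbers that sum to one.
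There is a measurable partition $(C_1,\dots,C_r)$ of $C$ with $\mu_i(C_j)=s_j\,\mu_i(C)$ for all $i$ and $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge1$, put $\theta_i^k=\mu_i(C)+1/k>0$.
Apply Theorem~\ref{thm:money} to the valuations $v_i/\theta_i^k$, with $P=1$ and $\eta=1/k$, and call the outcome $(\bX^k,\bs^k)$.
There are finitely many partitions of $M$, and the payment vectors lie in a simplex.
So along a subsequence, $\bX^k$ equals a fixed partition $\bX$ and $\bs^k$ converges to some $\bs$.
Let $K_{ij}$ refer to $\bX$ and the original valuations.
Multiplying the conditions of agent $i$ by $\theta_i^k$ gives
\[
\frac{v_i(X_j)+\theta_i^ks_j^k}{w_j}-\frac{v_i(X_i)+\theta_i^ks_i^k}{w_i}\le\Bigl(1+\frac1k\Bigr)K_{ij}\Delta_{ij},
\]
and the left side is at most zero whenever $s_j^k>0$.
If $s_j>0$, then $s_j^k>0$ for all large $k$ in the subsequence.
Taking limits, we obtain
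\[
\frac{v_i(X_j)+\mu_i(C)s_j}{w_j}-\frac{v_i(X_i)+\mu_i(C)s_i}{w_i}\le
\begin{cases}
0&\text{if } s_j>0,\\
K_{ij}\Delta_{ij}&\text{if } s_j=0.
\end{cases}
\]
Divide the cake among the agents with $s_j>0$ by Lemma~\ref{lem:ds}, and set $C_j=\varnothing$ for the others.
The left side is then $E_{ij}$, so the allocation is WEFMT.
For the statement about budgets, let every $\mu_i$ be $P$ times Lebesgue measure.
\end{proof}

\section{Conclusion and Open Problem}\label{sec:conclusion}

With arbitrary entitlements, goods, chores, and cake can always be divided so that no recipient of cake is envied and one transfer removes any other envy.
No stronger guarantee of the form $\mathrm{WEF}(x,y)$ is possible.

Our answer to Question~2 is incomplete.
Existence is exact, but when goods are present the algorithm loses a factor $1+\eta$ in the allowance, and its analysis counts arithmetic operations rather than bit operations.
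We do not know whether a $0$-fair outcome can be computed in polynomial time.
We make no efficiency claim.
Finally, our cake has nonnegative value to everyone.
For an undesirable cake, the corresponding requirement is that its recipients envy nobody, and we leave the weighted version of that problem open.

\section*{Declaration of the Use of AI Tools}
The proofs and the text of this paper were produced by an AI system.
No proof relies on a computer calculation.

\appendix
\section{Missing Proofs in Section~\ref{sec:cake}}\label{app:impossibility}

All our fairness notions are unchanged when the entitlements are multiplied by a common factor, so we do not normalize them here.

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $w_1=1+\delta$ and $w_2=1$, for a small $\delta>0$.
Each of the two goods is worth $2$ to agent~1 and $1$ to agent~2.
Both agents have the same measure on the cake, with total mass $2\delta$.
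Suppose that a $\mathrm{WEFM}(x,y)$ allocation exists, and let $s_1+s_2=2\delta$ be the values of the two pieces.

First suppose that each agent has one good.
If $s_2>0$, then agent~2 has cake and is envied, because $(2+s_1)/(1+\delta)\le2<2+s_2$.
If $s_2=0$, then agent~1 has cake and is envied, because $1<(1+2\delta)/(1+\delta)$.
So one agent has both goods.

If this is agent~1, then $\mathrm{WEF}(x,y)$ for agent~2 implies $2\delta+y\ge(2-x)/(1+\delta)$.
If it is agent~2, then $\mathrm{WEF}(x,y)$ for agent~1 implies $(2\delta+2y)/(1+\delta)\ge4-2x$.
As $\delta\to0$, both inequalities tend to $x+y\ge2$.
Hence both fail for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Take $n=2k+2$ agents and $m=n(n-1)$ goods.
Agent $i$ values every good at $\nu_i$, where $\nu_1>\dots>\nu_n>0$.
Choose any entitlements $w_1>\dots>w_n$ with $w_1/w_n<1+1/(m+k)$.
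Let $\bX$ be weighted envy-freeable, and put $x_i=|X_i|$.

Add the two no-envy inequalities between agents $i$ and $i+1$.
The payments cancel, leaving
\[
(\nu_i-\nu_{i+1})\Bigl(\frac{x_i}{w_i}-\frac{x_{i+1}}{w_{i+1}}\Bigr)\ge0 .
\]
Since $w_i>w_{i+1}$, we get $x_i\ge x_{i+1}$, with strict inequality if $x_{i+1}>0$.
If $x_n>0$, it follows that $x_1\ge x_n+n-1$.
If $x_n=0$, the same bound holds because $x_1\ge m/n=n-1$.
Thus $x_1-k\ge x_n+k+1$, and
\[
\frac{x_1-k}{x_n+k}\ge1+\frac1{m+k}>\frac{w_1}{w_n}.
\]
Equivalently, $x_1/w_1-x_n/w_n>k\Delta_{n1}$.
Multiplying by $\nu_n=K_{n1}$ gives $E_{n1}>kK_{n1}\Delta_{n1}$.
\end{proof}

\end{document}
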